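\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\cC{\mathcal C}
\def\G{\mathcal G}
\def\cL{\mathcal L}
\def\M{\mathcal M}
\def\cO{\mathcal O}
\def\Q{\mathcal Q}
\def\W{\mathcal W}
\def\fs{\mathfrak s}
\def\fk{\mathfrak k}
\def\wh{\widehat}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Trigonometric Lie algebras, tensor modules,\\ and primitive ideals}
\end{center}
\begin{center}
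Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all prime and primitive ideals, at every level, in the enveloping algebras of the trigonometric Lie algebras $\wh X_S$ of types $A,B,C,D$, where $S$ is an infinite abelian group and the square of the defining character is injective. At nonzero level the enveloping algebra is simple. At level zero its nonzero prime ideals are exactly the annihilators of the tensor powers of the underlying quantum torus. They are all primitive, and they are indexed by pairs of nonnegative integers in type $A$ and by nonnegative integers in the other types. Every nonzero ideal contains a finite product of them, and every irreducible module is either faithful or a submodule of a tensor module. No grading, weight or finiteness condition is imposed on the modules.
\end{abstract}

\section{Introduction}

The sine Lie algebra was found by Fairlie, Fletcher and Zachos \cite{FFZ} as a deformation of the Poisson algebra of the two-torus. It was extended to four series of trigonometric Lie algebras in \cite{GKL}, and these were related to affine vertex algebras in \cite{LTW}. In \cite{GLTW}, Guo, Li, Tan and Wang attached Lie algebras $\wh X_S$, with $X=A,B,C,D$, to any abelian group $S$ with a character $\chi$. They realized them as covariant algebras in the sense of \cite{GKK,Li2}, identified their restricted modules with equivariant quasi modules, and related them to affine Kac-Moody algebras when $S$ is finite and cyclic. Such realizations are meant to give access to the representations. For infinite $S$, they and their relatives have been used to study highest weight modules and graded modules (see \cite{KR,LTW,CLTW}).

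In this paper, we classify \emph{all} irreducible $\wh X_S$-modules up to their annihilators, for $S$ infinite and $\chi^2$ injective. This is the form of the classification problem proposed by Dixmier \cite{Dix}. The hypothesis covers the trigonometric Lie algebras of \cite{GKL} whenever $\hbar_1,\dots,\hbar_k,\pi$ are linearly independent over $\mathbb Q$.

For semisimple Lie algebras, the study of primitive ideals rests on Duflo's theorem \cite{Du}. Among infinite-dimensional Lie algebras, the primitive ideals were classified for $\mathfrak{sl}_\infty$ by Penkov and Petukhov \cite{PP1,PP2}, building on work of Zhilinskii. Their methods use an exhaustion by finite-dimensional subalgebras. For the Virasoro algebra and for affine Kac-Moody algebras, Iyudu and Sierra \cite{IS} and Biswal and Sierra \cite{BS} proved that the proper quotients of the enveloping algebra at a fixed level have finite Gelfand-Kirillov dimension. It is also proved in \cite{BS} that the affine enveloping algebra is simple at nonzero level. These are the closest results that we know. They do not list the primitive ideals, and we know of no earlier solution of the problem for a trigonometric Lie algebra.

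We now describe the results. Let $U_\ell$ be the enveloping algebra of $\wh X_S$ at level $\ell\in\C$, where in type $A$ we first split off the central element $A_{0,0}$. For $X=A$ and $S=\Z$, the algebra $U_0$ is a specialization of the HOMFLYPT skein algebra of the torus \cite{MS}. At level zero, $\wh X_S$ acts by multiplication on a quantum torus $\Q$. This gives homomorphisms
$$U_0\to\Q^{\otimes k}\otimes(\Q^{\rm op})^{\otimes l}\quad\text{in type }A,
\qquad U_0\to\Q^{\otimes s}\quad\text{in types }B,C,D,$$
whose kernels we denote by $I_{k,l}$ and $I_s$. Our main result (Theorem \ref{main}) says that $U_\ell$ is simple for $\ell\ne0$, and that
$$\Spec U_0={\rm Prim}\,U_0=
\begin{cases}\{0\}\cup\{I_{k,l}\mid k,l\ge0\}&\text{in type }A,\\
\{0\}\cup\{I_s\mid s\ge0\}&\text{in types }B,C,D.\end{cases}$$
More precisely, every nonzero ideal lies between a finite product of these kernels and their intersection. The spectrum is thus countable. In contrast, an affine Kac-Moody algebra has continuous families of primitive ideals at level zero, which come from evaluation modules. On the vertex algebra side, we find that every irreducible restricted module of dimension greater than one is faithful over $U_\ell$.

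The proof starts from the covariant realization. We show that a single nonzero element of an ideal forces all sufficiently long products of the covariant fields to be annihilated by polynomials, modulo the ideal. By localizing such products at a generic point, we pass from an arbitrary module to modules on which the fields are finite sums of delta functions and their derivatives. Infinite matrix units act on these modules, and we embed them in tensor modules by sending matrix indices to infinity. Several ingredients come from earlier work. Quasi locality is due to Li \cite{Li1} (cf. \cite{GKK}), and our finitely supported modules are modelled on his category $\mathcal E$ in \cite{Li0}. The passage to infinite matrices over local rings goes back to Kac and Radul \cite{KR}. Our strong support condition is an analogue of the large annihilator condition of \cite{DPS}.

The sections are arranged as follows. In Section 2, we describe the four types uniformly and introduce tensor modules. In Section 3, we derive an identity for the covariant fields modulo any nonzero ideal. In Section 4, we study finitely supported modules. In Section 5, we determine the prime and primitive ideals.

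\section{Lie algebras $\wh X_S$ and tensor modules}

In this section, we present each $\wh X_S$ in terms of an associative algebra with involution, and we define the ideals that occur in the classification.

Throughout the paper, $S$ is an abelian group and $\chi:S\to\C^\times$ is a character such that
\begin{equation}\label{hyp}
S\text{ is infinite, and }\chi(2\alpha)\ne1\text{ for all nonzero }\alpha\in S.
\end{equation}
Then $\chi^2$ and $\chi^4$ are injective, and $-1\notin\chi(S)$. Ideals are two-sided.

The Lie algebra $\wh A_S$ has a basis consisting of a central element ${\bf c}$ and elements $A_{\alpha,m}$ $(\alpha\in S,\ m\in\Z)$, with
$$[A_{\alpha,m},A_{\beta,n}]=(\chi(m\beta-n\alpha)-\chi(n\alpha-m\beta))A_{\alpha+\beta,m+n}
+m\delta_{\alpha+\beta,0}\delta_{m+n,0}{\bf c}.$$
By \cite[Section 2]{GLTW}, the other three types are isomorphic to the fixed subalgebras of the automorphisms $A_{\alpha,m}\mapsto-\varepsilon^mA_{-\alpha,m}$, ${\bf c}\mapsto{\bf c}$. Here $\varepsilon=-1$ for $\wh B_S\simeq\wh C_S$ and $\varepsilon=1$ for $\wh D_S$. From now on type $C$ is included in type $B$.

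Let $\Q$ be the associative algebra with basis $a_{\alpha,m}$ and product
$$a_{\alpha,m}a_{\beta,n}=\chi(m\beta-n\alpha)a_{\alpha+\beta,m+n}.$$
Set $x=a_{0,1}$ and $y_\alpha=a_{\alpha,0}$, and let $\dagger$ be the anti-automorphism $a_{\alpha,m}\mapsto a_{-\alpha,m}$. We define an algebra $\A$ with involution $*$, an element $t\in\A$, and an injective character $\theta$ of $S$ by the following table.
$$\begin{array}{c|c|c|c|c}
\text{type}&\A&*&t&\theta\\ \hline
A&\Q\times\Q&(a,b)^*=(b^\dagger,a^\dagger)&(x,x)&\chi^2\\
B&\Q&a_{\alpha,m}^*=(-1)^ma_{-\alpha,m}&x^2&\chi^4\\
D&\Q&a^*=a^\dagger&x&\chi^2
\end{array}$$
In type $A$ we write $y_\alpha$ for $(y_\alpha,y_\alpha)$. In all cases
$$\A=\bigoplus_{\alpha\in S}\A_\alpha,\quad \A_\alpha=\cC y_\alpha,\quad
y_\alpha^*=y_{-\alpha},\quad ty_\alpha=\theta(\alpha)y_\alpha t.$$
Here $\cC=\A_0$ is $\C[x^{\pm1}]$ or a product of two copies of it. The symmetric elements of $\cC$ form the ring $\cO=\C[t^{\pm1}]$, over which $\cC$ is free of rank at most two and unramified. For $c\in\cC$ we put $c^{(\mu)}=y_{-\mu}cy_\mu$.

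Let $\tr:\A\to\C$ be the coefficient of $a_{0,0}$, averaged over the two factors in type $A$. Let $\partial$ be the derivation with $\partial a_{\alpha,m}=ma_{\alpha,m}$, and set $\fk=\{u\in\A\mid u^*=-u\}$. Then
$$\wh X_S=\fk\oplus\C{\bf c},\qquad [u,v]=uv-vu+\tr(\partial(u)v)\,{\bf c}.$$
In type $A$, the element $A_{\alpha,m}$ corresponds to $(a_{\alpha,m},-a_{-\alpha,m})$.

Let $\fs\subset\fk$ be the Lie subalgebra of elements without $a_{0,0}$-component. Thus $\fk=\fs\oplus\C A_{0,0}$ in type $A$, and $\fk=\fs$ otherwise. For $\ell\in\C$, set
$$U_\ell=U(\fs\oplus\C{\bf c})/({\bf c}-\ell).$$
In particular $U_0=U(\fs)$. For $a\in\A$, let $\wh a$ be the component in $\fs$ of $a-a^*$. In $\fs$ we have
\begin{equation}\label{four}
\wh{a^*}=-\wh a,\qquad [\wh a,\wh b]=\wh{ab}-\wh{ab^*}-\wh{a^*b}+\wh{a^*b^*}.
\end{equation}

\begin{lem}\label{gen}
The elements $\wh a$ with $a\in\A_\alpha$ and $\alpha\neq0$ generate the Lie algebra $\fs$.
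\end{lem}

\begin{proof}
Let $c\in\cC$ and $\alpha\ne0$. By (\ref{four}), $[\wh{cy_\alpha},\wh{y_{-\alpha}}]$ equals $\wh c-\wh{c^{(\alpha)}}$ modulo the span of the stated elements. The map $c\mapsto c-c^{(\alpha)}$ multiplies $x^m$ by $1-\chi(2m\alpha)$. For $m\ne0$, this scalar is nonzero for all but finitely many $\alpha$.
\end{proof}

For $a\in\A$, write $a_i\in\A^{\otimes s}$ for $a$ placed in the $i$-th slot. Let
$$\rho_s:U_0\to\A^{\otimes s},\qquad \rho_s(u)=u_1+\cdots+u_s\quad(u\in\fs).$$

\begin{de}
A \emph{tensor module of degree $s$} is a left $\A^{\otimes s}$-module, regarded as a $U_0$-module through $\rho_s$.
\end{de}

If $V$ and $V'$ are tensor modules, then so are $V\otimes V'$ and $\Hom(V,V')$. For the latter, $\A$ acts in the slots of $V$ through $*$. An $\A$-bimodule with the commutator action of $\fs$ is a tensor module of degree two, with $(a\otimes b)v=avb^*$.

The algebra $\A^{\otimes s}$ is a product of \emph{blocks} $\epsilon\A^{\otimes s}$, one for each connected component of $\Spec\cC^{\otimes s}$. There are $2^s$ blocks in type $A$ and one block otherwise.

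\begin{de}
A \emph{standard ideal of degree $s$} is the kernel of a homomorphism $\epsilon\rho_s:U_0\to\epsilon\A^{\otimes s}$. In types $B$ and $D$ it is denoted by $I_s$. In type $A$ it is denoted by $I_{k,l}$ if $\epsilon$ selects the first factor of $\A$ in $k$ slots and the second factor in $l$ slots.

An ideal $I$ of $U_0$ is \emph{almost standard} if there are standard ideals $P_1,\dots,P_m$, with $m\ge0$ and repetitions allowed, such that
$$P_1\cdots P_m\subset I\subset P_1\cap\cdots\cap P_m.$$
\end{de}

The standard ideal of degree zero is the augmentation ideal. The following facts are immediate.

\begin{lem}\label{formal}
A finite intersection of almost standard ideals is almost standard. If a module has a finite filtration whose factors have almost standard annihilators, then its annihilator is almost standard. The antipode $u\mapsto u^\top$ of $U_0$ satisfies $\rho_s(u^\top)=\rho_s(u)^*$, so it permutes the almost standard ideals.
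\end{lem}

\section{Covariant fields and nonzero ideals}

In this section, we show that a nonzero proper ideal can exist only at level zero, and that the fields satisfy a polynomial identity modulo any such ideal.

We use the covariant realization of \cite{GLTW} in the following form. Let $\cL$ be the $\cO$-algebra of $S\times S$ matrices over $\cC$ with finitely many nonzero entries. Give it the involution $(cE_{\mu,\nu})^*=c^*E_{\nu,\mu}$ and the trace
$$\Tr:\cL\to\cO,\qquad \Tr(cE_{\mu,\nu})=\tfrac12\delta_{\mu,\nu}(c+c^*).$$
It is an $\A$-bimodule, in which $cy_\alpha$ acts on either side as the infinite matrix
\begin{equation}\label{matrix}
\sum_{\mu\in S}c^{(\mu)}E_{\mu,\mu-\alpha}.
\end{equation}
The map $\varpi:\cL\to\A$, $cE_{\mu,\nu}\mapsto y_\mu cy_{-\nu}$, is a bimodule homomorphism. It commutes with $*$ and satisfies $\tr\varpi=\tr\Tr$. Set
$$\G=\{\xi\in\cL\mid\xi^*=-\xi\},\qquad\G'=[\G,\G],\qquad\M=\G\oplus\cO.$$
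The Lie algebra $\fs$ acts $\cO$-linearly on $\M$ by
$$u\cdot(\xi,f)=\big(u\xi-\xi u,\ \Tr(\partial(u)\xi)\big).$$
The commutator action of $\fs$ on $\G$ preserves $\G'$, and it is faithful. Indeed, a matrix commuting with all $E_{\mu,\nu}-E_{\nu,\mu}$ is scalar. So an element acting trivially lies in $\cC$ and is fixed by all $c\mapsto c^{(\mu)}$, and the only such element of $\fs$ is zero.

To $(\xi,f)\in\M$ we attach the field
$$(\xi,f)(z)=\sum_{m\in\Z}\Big(\tfrac12\wh{\varpi(t^m\xi)}+\ell\tr(t^mf)\Big)z^{-m}\in U_\ell[[z^{\pm1}]].$$
For $a=cy_\alpha$ with $\alpha\ne0$, the element $cE_{0,-\alpha}-c^*E_{-\alpha,0}$ lies in $\G'$. Its field is
\begin{equation}\label{az}
a(z):=\sum_{m\in\Z}\wh{t^ma}\,z^{-m}.
\end{equation}
We say that a formal series in $z_1,\dots,z_r$ is \emph{torsion} if it is annihilated by a nonzero polynomial.

\begin{lem}\label{fields}
For $\xi,\eta\in\M$, $g\in\cO$ and $u\in\fs$, we have
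$$(g\xi)(z)=g(z)\xi(z),\qquad[u,\xi(z)]=(u\cdot\xi)(z),$$
and the series $[\xi(z_1),\eta(z_2)]$ is torsion.
\end{lem}

\begin{proof}
The two formulas follow from the stated properties of $\varpi$. The coefficients of the field of $cE_{\mu,\nu}-c^*E_{\nu,\mu}$ are the hats of $y_\mu t^mcy_{-\nu}$. Moving $t$ past $y_\mu$ only produces a scalar. Hence each of the four products in (\ref{four}) gives a series annihilated by a linear form $z_1-\zeta z_2$. The central term is annihilated by a product of squares of such forms.
\end{proof}

Let $K_r$ be an algebraic closure of $\C(z_1,\dots,z_r)$. For a vector space $M$, put
$$M^{(r)}=M[[z_1^{\pm1},\dots,z_r^{\pm1}]]\otimes_{\C[z_1^{\pm1},\dots,z_r^{\pm1}]}K_r.$$
A series is torsion if and only if its image in $M^{(r)}$ is zero. With $r$ fixed, let $\cL_i,\G_i,\G_i',\M_i$ be obtained by extending scalars along $\cO\to K_r$, $t\mapsto z_i$. Then $\G_i$ is the finitary Lie algebra $\mathfrak{gl}_S(K_r)$ in types $A,B$ and $\mathfrak o_S(K_r)$ in type $D$. Accordingly $\G_i'$ is $\mathfrak{sl}_S(K_r)$ or $\mathfrak o_S(K_r)$, and its adjoint module is absolutely simple. Tensor products of these spaces are taken over $K_r$.

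\begin{lem}\label{separate}
(1) Let $R$ be an $\fs$-stable $K_r$-subspace of $\M_1\otimes\cdots\otimes\M_r$ whose image in $\G_1\otimes\cdots\otimes\G_r$ is nonzero. Then $R$ contains $\G_1'\otimes\cdots\otimes\G_r'$ and $(0,1)^{\otimes r}$.

(2) With the commutator action, each $\G_i'$ is a quotient of a tensor module.
\end{lem}

\begin{proof}
The space $R$ is stable under $\wh{cy_\alpha}$ for $c\in K_r\otimes\cC$ and $\alpha\neq0$. By (\ref{matrix}), the effect of this operator on a given vector depends only on the values of $c$ and $\partial c$ over finitely many of the points $t=\theta(\mu)z_i$. These points are pairwise distinct, so the values can be prescribed arbitrarily. Hence $R$ is stable under the operators that act in a single factor $\M_i$ by
$$(\xi,f)\mapsto([\eta,\xi],0)\qquad\text{or}\qquad(\xi,f)\mapsto(0,\Tr(\eta\xi)),$$
where $\eta\in\G_i$ is any off-diagonal matrix.

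The off-diagonal matrices generate $\G_i'$, and no nonzero element of $\G_i$ commutes with all of them. Applying one suitable operator of the first kind in each factor, we obtain a nonzero element of $R\cap\bigotimes_i\G_i'$. This tensor product is a simple module over $\bigoplus_i\G_i'$, so $R$ contains it. Operators of the second kind now give $(0,1)^{\otimes r}\in R$.

The same interpolation shows that the homomorphism $\A\otimes_\C\cL_i\to\G_i'$, $a\otimes\xi\mapsto[a-a^*,\xi-\xi^*]$, is onto. This proves (2).
\end{proof}

\begin{de}
An ideal $I$ of $U_0$ has property $({\rm T}_n)$ if $\xi_1(z_1)\cdots\xi_n(z_n)$ is torsion in $(U_0/I)[[z_1^{\pm1},\dots,z_n^{\pm1}]]$ for all $\xi_1,\dots,\xi_n\in\G'$.
\end{de}

\begin{lem}\label{nonzero}
The ideal $\ker\rho_s$ has property $({\rm T}_{s+1})$, and it is nonzero.
\end{lem}

\begin{proof}
Apply $\rho_s$ to a product of $s+1$ fields and expand. In each term some slot receives at least two fields. The product of two fields in $\A$ is torsion, as in the proof of Lemma \ref{fields}. This proves $({\rm T}_{s+1})$.

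Now choose $\alpha_0,\dots,\alpha_s$ so that the elements $\pm\alpha_i$ are distinct and nonzero. By the PBW theorem, the coefficients of $y_{\alpha_0}(z_0)\cdots y_{\alpha_s}(z_s)$ are linearly independent in $U_0$. So the zero ideal does not have property $({\rm T}_{s+1})$.
\end{proof}

The following is the main result of this section.

\begin{thm}\label{identity}
Let $I$ be a nonzero proper ideal of $U_\ell$. Then $\ell=0$, and $I$ has property $({\rm T}_n)$ for some $n\ge1$.
\end{thm}

\begin{proof}
Take $0\ne u\in I$, of PBW degree $n\geq1$. By Lemma \ref{fields}, multiplication of fields defines a $K_n$-linear map
$$\M_1\otimes\cdots\otimes\M_n\to(U_\ell/I)^{(n)},$$
which is equivariant for the adjoint action on the target. Let $R$ be its kernel.

For $\xi_1,\dots,\xi_n\in\G$, the coefficients of
$$[\xi_1(z_1),[\xi_2(z_2),\dots,[\xi_n(z_n),u]\dots]]$$
lie in $I$. Write $u$ as a combination of monomials $u_1\cdots u_k$ with $u_j\in\fs$ and $k\le n$, and expand by the Leibniz rule. A term in which two fields act on the same $u_j$ contains a commutator of two fields, so it is torsion. The other terms have $k=n$, with one field acting on each $u_j$. They are products of $n$ fields, which can be reordered modulo torsion. Hence $R$ contains
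\begin{equation}\label{element}
\bar u\cdot(\xi_1\otimes\cdots\otimes\xi_n),
\end{equation}
where $\bar u\in\fs^{\otimes n}$ is the symmetrization of the symbol of $u$, acting slot by slot.

We have $\bar u\neq0$, and $\fs$ acts faithfully on $\G$. So $\bar u$ is a nonzero operator on the $n$-th tensor power of $\G$ over $\C$. Since $\G$ is a free $\cO$-module, this tensor power embeds in $\G_1\otimes\cdots\otimes\G_n$. Thus (\ref{element}) has nonzero image there for suitable $\xi_i$, and Lemma \ref{separate} applies to $R$.

The image of $(0,1)^{\otimes n}$ is the constant series $\ell^n$. As $U_\ell/I\ne0$, this is torsion only if $\ell=0$. Finally, the inclusion $\bigotimes_i\G_i'\subset R$ is property $({\rm T}_n)$.
\end{proof}

\section{Finitely supported modules}

In this section, we study level zero modules on which the fields (\ref{az}) have finite support. We embed them, layer by layer, in tensor modules, and we compute their annihilators.

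Fix an algebraically closed field $K\supset\C$, and put $\A^K=K\otimes\A$. In this section, modules, submodules and tensor products are $K$-linear. Annihilators are always taken in the complex algebra $U_0$.

\begin{de}
An $\fs$-module $N$ is \emph{finitely supported} if for each $v\in N$ and each $\alpha\ne0$ there is a nonzero $g\in K[t]$ such that $\wh{ga}\,v=0$ for all $a\in\A^K_\alpha$. It is \emph{strongly supported} if for each $v\in N$ there is a nonzero $g\in K[t]$ such that $\wh{gag}\,v=0$ for all $\alpha\ne0$ and all $a\in\A^K_\alpha$.
\end{de}

A strongly supported module is finitely supported.

For $p\in K^\times$, let $\cC_p$ be the $(t-p)$-adic completion of $K\otimes\cC$, with identity element $e_p$. Put $\B_{p,q}=\cC_py_\alpha$ if $p=\theta(\alpha)q$, and $\B_{p,q}=0$ if $p$ and $q$ lie in different cosets of $\theta(S)$. Then $\B=\bigoplus_{p,q}\B_{p,q}$ is an algebra with involution and an $\A^K$-bimodule. We have $\B_{p,q}=e_p\B e_q$ and $\B_{p,q}^*=\B_{q,p}$.

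Let $N$ be finitely supported, and let $v\in N$ and $\alpha\neq0$. The map $a\mapsto\wh av$ factors through some $\A_\alpha^K/g\A_\alpha^K$, which is the direct sum of its components at the roots of $g$. Restricting to the component at $p$ defines operators $\wh b$ on $N$ for all $b\in\B_{p,q}$ with $p\ne q$. They preserve every submodule, and
\begin{equation}\label{sum}
\wh{b^*}=-\wh b,\qquad \wh av=\sum_p\wh{e_pa}\,v\quad(a\in\A^K_\alpha).
\end{equation}
For given $v$ and $\alpha$, the operators coming from $\cC_py_\alpha$ annihilate $v$ for all but finitely many $p$.

More generally, let $\alpha_1,\dots,\alpha_n$ be nonzero. By induction on $n$, the map
\begin{equation}\label{multi}
\A^K_{\alpha_1}\otimes\cdots\otimes\A^K_{\alpha_n}\to N,\qquad
a_1\otimes\cdots\otimes a_n\mapsto\wh{a_1}\cdots\wh{a_n}v
\end{equation}
factors through $\bigotimes_i\A^K_{\alpha_i}/h\A^K_{\alpha_i}$ for some nonzero $h\in K[t]$. On the component at $(p_1,\dots,p_n)$, it is $b_1\otimes\cdots\otimes b_n\mapsto\wh{b_1}\cdots\wh{b_n}v$. A polynomial $g(t_1,\dots,t_n)$ that does not vanish at this point acts invertibly on the component. Hence \emph{every element of the component is represented by a multiple of $g$}.

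\begin{lem}\label{steinberg}
Let $b\in\B_{p,q}$ and $b'\in\B_{p',q'}$, with $p\ne q$ and $p'\ne q'$. On a finitely supported module we have
\begin{align*}
[\wh b,\wh{b'}]&=0&&\text{if }\{p,q\}\cap\{p',q'\}=\emptyset,\\
[\wh b,\wh{b'}]&=\wh{bb'}&&\text{if }q=p'\text{ and }p\ne q'.
\end{align*}
\end{lem}

\begin{proof}
Fix a vector $v$, and regard the four terms of (\ref{four}) as linear functions on $\A^K_\alpha\otimes\A^K_{\alpha'}$, where $b\in\cC_py_\alpha$ and $b'\in\cC_{p'}y_{\alpha'}$. Each term vanishes on the multiples of a linear form $t_1-\zeta t_2$. The four forms vanish at $(p,p')$ exactly when $q=p'$, $q=q'$, $p=p'$ and $p=q'$, respectively. Represent $b\otimes b'$, modulo a sufficiently divisible $h$, by a multiple of all those forms that do not vanish at $(p,p')$. In the first case all four terms are zero. In the second case only the first term remains, and it sends $v$ to $\wh{bb'}v$.
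\end{proof}

\begin{lem}\label{distinct}
Let $N$ be finitely supported and annihilated by an ideal with property $({\rm T}_n)$. If $b_i\in\B_{p_i,q_i}$ and the $2n$ points $p_1,q_1,\dots,p_n,q_n$ are distinct, then $\wh{b_1}\cdots\wh{b_n}=0$ on $N$.
\end{lem}

\begin{proof}
Fix $n$ cosets of $\theta(S)$, not necessarily different. We consider tuples of $2n$ distinct points with $p_i,q_i$ in the $i$-th coset.

Fix $\alpha\ne0$. Since $\A_\alpha$ is finitely generated over $\cO$, property $({\rm T}_n)$ gives a nonzero polynomial $g$ such that (\ref{multi}), with all $\alpha_i=\alpha$, vanishes on the multiples of $g$ for every $v$. Cosets of $\theta(S)$ are infinite. So there is a tuple with $q_i=\theta(\alpha)^{-1}p_i$ and $g(p_1,\dots,p_n)\neq0$. The assertion holds for this tuple and all choices of the $b_i$.

Suppose that it holds for some tuple, and let $p$ be a new point in the coset of $p_i$. Take the commutator with $\wh b$, where $b=e_py_\delta\in\B_{p,p_i}$. By Lemma \ref{steinberg}, we get the assertion with $p_i$ replaced by $p$. Using $\wh{b^*}=-\wh b$, we can replace $q_i$ in the same way. Any two tuples are connected by such replacements.
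\end{proof}

\begin{prop}\label{layers}
Let $N$ be finitely supported and annihilated by an ideal with property $({\rm T}_n)$. Then there are submodules $0=N_0\subset N_1\subset\cdots\subset N_n=N$ such that $N_{r+1}/N_r$ embeds in a tensor module of degree $r$. If $N$ is strongly supported, this tensor module can be chosen so that $t_1,\dots,t_r$ act locally finitely on it.
\end{prop}

\begin{proof}
Choose a base point $o$ in each coset of $\theta(S)$, and let $\W=\bigoplus_oe_o\B$. This is a right $\A^K$-module. Choose distinct elements $\beta_1,\beta_2,\dots$ of $S$. Let $\widetilde N$ be the space of $N$-valued functions of $\gamma\in S$, modulo the functions that vanish for almost all $\gamma$, that is, for all but finitely many $\gamma$.

For $w_i\in\B_{o_i,p_i}\subset\W$, put
$$c_i=\theta(\beta_i+\gamma)o_i,\qquad b_i=y_{\beta_i+\gamma}w_i\in\B_{c_i,p_i}.$$
For almost all $\gamma$, the points $c_i$ are distinct and avoid any given finite set. Define
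$$\psi_r:N\to\Hom(\W^{\otimes r},\widetilde N),\qquad
\psi_r(v)(w_1\otimes\cdots\otimes w_r)=\big(\gamma\mapsto\wh{b_r}\cdots\wh{b_1}v\big).$$
The target is a tensor module of degree $r$, with $(a\phi)(w)=\phi(wa)$. The map $\psi_0$ is injective.

\medskip\noindent
\emph{Step 1: $\psi_n=0$.}
Put $d_i=\theta(\beta_{n+i}+\gamma)o_i$, and factor $b_i=b_i'b_i''$ with
$$b_i'=y_{\beta_i-\beta_{n+i}}e_{d_i}\in\B_{c_i,d_i},\qquad
b_i''=y_{\beta_{n+i}+\gamma}w_i\in\B_{d_i,p_i}.$$
The degree of $b_i'$ does not depend on $\gamma$, so $\wh{b_i'}v=0$ for almost all $\gamma$. By Lemma \ref{steinberg}, for almost all $\gamma$ we have $[\wh{b_i'},\wh{b_i''}]=\wh{b_i}$, and $\wh{b_i'}$ commutes with $\wh{b_j''}$ and $\wh{b_j}$ for $j\neq i$. Moving $\wh{b_1'},\dots,\wh{b_n'}$ to the right in turn gives
$$\wh{b_n'}\cdots\wh{b_1'}\;\wh{b_n''}\cdots\wh{b_1''}v=\wh{b_n}\cdots\wh{b_1}v.$$
The left side is zero by Lemma \ref{distinct}.

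\medskip\noindent
\emph{Step 2: if $\psi_{r+1}(v)=0$, then $\psi_r(\wh av)=\wh a\,\psi_r(v)$ for $a\in\A_\alpha$, $\alpha\neq0$.}
Let $b\in\B_{p,q}$ be nonzero, with $p\ne q$, and let $o$ be the base point of the coset of $p$. Write $b=w'^*w''$ with $w'\in\B_{o,p}$ and $w''\in\B_{o,q}$. Put $b'=y_{\beta_{r+1}+\gamma}w'$ and $b''=y_{\beta_{r+1}+\gamma}w''$. Then $b=b'^*b''$, so $\wh b=-[\wh{b'},\wh{b''}]$ for almost all $\gamma$. Since $\psi_{r+1}(v)=0$, both $\wh{b'}$ and $\wh{b''}$ annihilate $\wh{b_r}\cdots\wh{b_1}v$ for almost all $\gamma$. Hence so does $\wh b$.

By Lemma \ref{steinberg}, $[\wh{b_i},\wh b]$ is the operator attached to $b_i(b-b^*)$ for almost all $\gamma$. Moving $\wh b$ to the left in $\wh{b_r}\cdots\wh{b_1}\wh bv$, we obtain
$$\psi_r(\wh bv)(w_1\otimes\cdots\otimes w_r)=
\sum_{i=1}^r\psi_r(v)\big(w_1\otimes\cdots\otimes w_i(b-b^*)\otimes\cdots\otimes w_r\big).$$
Take $b=e_pa$ and sum over a sufficiently large finite set of points $p$. By (\ref{sum}), this gives the claim.

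\medskip\noindent
\emph{Step 3: the filtration.}
Set $N_n=N$ and $N_r=\{v\in N_{r+1}\mid\psi_r(v)=0\}$ for $r<n$. We argue by descending induction on $r$. By Steps 1 and 2 and Lemma \ref{gen}, $\psi_r$ is a homomorphism on the submodule $N_{r+1}$. So its kernel $N_r$ is a submodule, and $N_{r+1}/N_r$ embeds in $\Hom(\W^{\otimes r},\widetilde N)$.

Finally, let $N$ be strongly supported, and let $g$ be the polynomial attached to $v$. For almost all $\gamma$, the commutator $[\wh{b_i},\wh{b_j}]$ is zero or comes from $\B_{c_i,c_j}$. In the latter case it commutes with the other $\wh{b_k}$. It also annihilates $v$ for almost all $\gamma$, because $c_i/c_j$ is constant. So the order of the factors in $\psi_r(v)$ does not matter. If $w_i\in\W g$, then $b_i\in g\B g$ for almost all $\gamma$, since $g(c_i)\ne0$. Then $\wh{b_i}v=0$. Thus $g(t_i)\psi_r(v)=0$ for every $i$. The vectors that are annihilated by a nonzero polynomial in each $t_i$ form an $(\A^K)^{\otimes r}$-submodule, which is the required tensor module.
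\end{proof}

\begin{lem}\label{faithful}
Let $V$ be a tensor module of degree $r$ on which $t_1,\dots,t_r$ act locally finitely, and let $N\subset V$ be an $\fs$-submodule. Then $\Ann N$ is the intersection of the standard ideals $\ker(\epsilon\rho_r)$ over the blocks with $\epsilon N\ne0$.
\end{lem}

\begin{proof}
The idempotents $\epsilon$ commute with $\fs$, so we may assume that $V=\epsilon V$ and $N\ne0$. The module $V$ is finitely supported, and $\wh b$ acts on it as $\sum_i(b-b^*)_i$. For $p\in(K^\times)^r$, let $v_p$ denote the component of a vector $v$ in the generalized eigenspace of $(t_1,\dots,t_r)$ with eigenvalue $p$.

Take $0\ne v\in N$. Let $F$ be the finite set of coordinates of all $p$ with $v_p\neq0$. Fix one such $p$, and a point $\tilde p$ of $\Spec(K\otimes\cC^{\otimes r})$ in the support of $v_p$. Let $u\in\Ann N$, and write
$$\epsilon\rho_r(u)=\sum_{\alpha\in\Omega}y_\alpha f_\alpha,\qquad f_\alpha\in\epsilon\,\cC^{\otimes r}.$$
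Here $\Omega\subset S^r$ is finite and contains $0$, and $y_\alpha=y_{\alpha_1}\otimes\cdots\otimes y_{\alpha_r}$.

For $\gamma\in S^r$, put $c_i=\theta(\gamma_i)p_i$. Call $\gamma$ general if, for every $i$ and all $\alpha,\alpha'\in\Omega$, the point $\theta(\alpha_i-\alpha_i')c_i$ is different from the points of $F$ and from the $c_j$ with $j\neq i$. For such $\gamma$, set
$$b_i=y_{\gamma_i}e_{p_i},\qquad v'=\wh{b_r}\cdots\wh{b_1}v\in N.$$
All eigenvalues occurring in $v'$ have coordinates in $F\cup\{c_1,\dots,c_r\}$. The coordinate $c_j$ can be produced only by $b_j$. Hence the component of $v'$ at $c=(c_1,\dots,c_r)$ is $y_\gamma v_p$.

As $\gamma$ is general, the component of $uv'=0$ at $(\theta(\alpha_i)c_i)_i$ is $y_\alpha f_\alpha y_\gamma v_p$. It follows that $f_\alpha$ vanishes at the translate of $\tilde p$ by $\gamma$. All translates of $\tilde p$ form a product of infinite sets, and the general ones are those that avoid finitely many hypersurfaces. So the general translates are Zariski dense in the connected component given by $\epsilon$. Therefore every $f_\alpha$ is zero, and $\epsilon\rho_r(u)=0$.
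\end{proof}

Combining Theorem \ref{identity}, Proposition \ref{layers}, and Lemmas \ref{faithful} and \ref{formal}, we obtain the following.

\begin{coro}\label{strong}
If the annihilator of a strongly supported module is nonzero, then it is almost standard.
\end{coro}

\section{Prime and primitive ideals}

In this section, we remove the support conditions and prove the classification. Modules are again complex vector spaces unless another field is mentioned.

\subsection{Modules with nonzero annihilator}

\begin{thm}\label{embed}
Every $U_0$-module with nonzero annihilator has a finite filtration whose factors embed in tensor modules.
\end{thm}

\begin{proof}
Let $M\neq0$ be such a module. By Theorem \ref{identity}, $I=\Ann M$ has property $({\rm T}_n)$ for some $n$. For $r\ge0$, let $T_r=\G_1'\otimes\cdots\otimes\G_r'$ over $K_r$. By Lemma \ref{fields}, we have a homomorphism of $\fs$-modules
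$$\Phi_r:T_r\otimes_\C M\to M^{(r)},\qquad
\xi_1\otimes\cdots\otimes\xi_r\otimes m\mapsto\xi_1(z_1)\cdots\xi_r(z_r)m.$$
Here $\Phi_n=0$, and $\Phi_0$ is the identity. Define submodules
$$M_n=M,\qquad M_r=\{m\in M_{r+1}\mid\Phi_r(T_r\otimes m)=0\}\quad(r<n).$$
Then $M_0=0$. Fix $r<n$, and put $N=\Phi_r(T_r\otimes M_{r+1})$. This is a $K_r$-linear module annihilated by $I$, and $\Phi_r$ gives an embedding
\begin{equation}\label{hom}
M_{r+1}/M_r\hookrightarrow\Hom_{K_r}(T_r,N).
\end{equation}

We claim that $N$ is finitely supported. It is spanned by the classes $v$ of the series $\xi_1(z_1)\cdots\xi_r(z_r)m$, with $\xi_i\in\G'$ and $m\in M_{r+1}$. Let $\alpha\ne0$. Since $\Phi_{r+1}(T_{r+1}\otimes m)=0$, there is a nonzero polynomial $g$ such that
$$g(z_0,z_1,\dots,z_r)\,a(z_0)\,\xi_1(z_1)\cdots\xi_r(z_r)m=0$$
for $a$ in a finite $\cO$-basis of $\A_\alpha$, and hence for all $a\in\A_\alpha$. Taking the constant term in $z_0$ gives $\wh{g_1a}\,v=0$, where $g_1=g(t,z_1,\dots,z_r)$ is a nonzero element of $K_r[t]$. This proves the claim.

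By Proposition \ref{layers}, $N$ has a finite filtration whose factors embed in tensor modules $V_j$ over $K_r$. Through (\ref{hom}), it induces a finite filtration of $M_{r+1}/M_r$ whose factors embed in the modules $\Hom_{K_r}(T_r,V_j)$. By Lemma \ref{separate}(2), $T_r$ is a quotient of a tensor module $T$ over $K_r$. So these factors embed in the tensor modules $\Hom_{K_r}(T,V_j)$.
\end{proof}

A submodule of a tensor module may have a much larger annihilator than the tensor module itself. We compute this annihilator by replacing the submodule with a quotient of $\A^{\otimes s}$, which carries a commuting action of a commutative ring.

\begin{prop}\label{sub}
The annihilator of any $\fs$-submodule of a tensor module is almost standard.
\end{prop}

\begin{proof}
Let $M$ be a submodule of a tensor module of degree $s$. Put $\Lambda=\A^{\otimes s}$ and
$$J=(\Ann M)^\top,\qquad Z=\Lambda/\rho_s(J)\Lambda.$$
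Then $Z$ is a $(U_0,\Lambda)$-bimodule with $JZ=0$. Conversely, if $uZ=0$, then $\rho_s(u)\in\rho_s(J)\Lambda$. Applying $*$ gives $\rho_s(u^\top)\in\Lambda\rho_s(\Ann M)$. So $u^\top$ annihilates $M$, and $u\in J$. Thus $\Ann Z=J$. This ideal is nonzero by Lemma \ref{nonzero}. By Lemma \ref{formal}, it suffices to prove that it is almost standard.

For $\Omega\subset\{1,\dots,s\}$, let $\cO_\Omega=\C[t_i^{\pm1}\mid i\in\Omega]$ act on $Z$ from the right. Let $K_\Omega$ be an algebraic closure of its fraction field. Let $Z_d$ consist of the elements of $Z$ that are $\cO_\Omega$-torsion for every $\Omega$ with $|\Omega|=d+1$. We obtain a filtration by $U_0$-submodules
$$0=Z_{-1}\subset Z_0\subset\cdots\subset Z_s=Z.$$
For $|\Omega|=d$, put $N_\Omega=Z_d\otimes_{\cO_\Omega}K_\Omega$. The module $Z_d/Z_{d-1}$ embeds in $\bigoplus_{|\Omega|=d}N_\Omega$, and its image spans each $N_\Omega$ over $K_\Omega$. Its annihilator is therefore $\bigcap_{|\Omega|=d}\Ann N_\Omega$. By Lemma \ref{formal} and Corollary \ref{strong}, it remains to show that $N_\Omega$ is strongly supported over $K=K_\Omega$.

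Let $v\in N_\Omega$ be the image of an element $\lambda\in\Lambda$ whose class lies in $Z_d$. By the definition of $Z_d$, there is a nonzero polynomial $g$ over $K$ with $vg(t_i)=0$ for $1\le i\le s$. Choose a finite set $F\subset S$ with $\lambda\in(\sum_{\mu\in F}\A_\mu)^{\otimes s}$.

The $K$-linear maps $\phi:\bigoplus_{\alpha\ne0}\A^K_\alpha\to Z\otimes_{\cO_\Omega}K$ form a module over the commutative ring $K[w,w',t_1,\dots,t_s]$, where
$$(w\phi)(a)=\phi(ta),\qquad(w'\phi)(a)=\phi(at),\qquad(t_i\phi)(a)=\phi(a)t_i.$$
Consider $\phi(a)=\wh av$. It is annihilated by each $g(t_i)$. It is also a finite sum of maps $a\mapsto a_i\lambda'$ and $a\mapsto-a_i^*\lambda'$, where $\lambda'\in\Lambda$ has degree $\mu\in F$ in slot $i$. These two maps are annihilated by $w'-\theta(\mu)t_i$ and $w-\theta(\mu)t_i$, respectively. So $\phi$ is annihilated by $h(w)h(w')$, where
$$h(w)=\prod_{i=1}^s\prod_{\mu\in F}(w-\theta(\mu)t_i).$$
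We have $g(\theta(\mu)^{-1}w)\equiv g(t_i)$ modulo $w-\theta(\mu)t_i$. Hence the nonzero polynomial
$$g_1(w)=\prod_{\mu\in F}g(\theta(\mu)^{-1}w)^s\in K[w]$$
lies in the ideal generated by $h(w),g(t_1),\dots,g(t_s)$. It follows that $g_1(w)g_1(w')\phi=0$. In other words, $\wh{g_1ag_1}\,v=0$ for all $\alpha\ne0$ and $a\in\A_\alpha^K$, as required.
\end{proof}

\subsection{The standard ideals and the zero ideal}

\begin{prop}\label{standard}
The standard ideals are nonzero and primitive. A standard ideal of degree $s$ has property $({\rm T}_n)$ if and only if $n>s$. In types $B$ and $D$, the ideals $I_s$ are pairwise distinct and $I_{s+2}\subset I_s$. In type $A$,
$$I_{k,l}\subset I_{k',l'}\quad\text{if and only if}\quad k-k'=l-l'\ge0.$$
\end{prop}

\begin{proof}
Let $P=\ker(\epsilon\rho_s)$. By Lemma \ref{nonzero}, $P$ is nonzero and has property $({\rm T}_n)$ for all $n>s$.

Since $-1\notin\theta(S)$ and $\C^\times$ is divisible, $\theta(S)$ has infinite index in $\C^\times$. So we can choose maximal ideals $\mathfrak m_1,\dots,\mathfrak m_s$ of $\cC$, in the components prescribed by $\epsilon$, at which $t$ takes values in different cosets of $\theta(S)$. Set
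$$V=\A/\A\mathfrak m_1\otimes\cdots\otimes\A/\A\mathfrak m_s.$$
Each factor has the basis $y_\mu$, $\mu\in S$. The operators $\wh b$ belonging to the $i$-th coset act in the $i$-th factor only. They include all $E_{\mu,\nu}$ with $\mu\ne\nu$ in types $A,B$, and all $E_{\mu,\nu}-E_{\nu,\mu}$ in type $D$. In each case they generate the associative algebra of finitary matrices. So $V$ is an irreducible $\fs$-module, and $\Ann V=P$ by Lemma \ref{faithful}.

For $n\le s$, a suitable product of such operators from $n$ different cosets is nonzero on $V$. By Lemma \ref{distinct}, $P$ does not have property $({\rm T}_n)$. In particular, $P$ determines $s$, and a standard ideal containing $P$ has degree at most $s$.

The map $\A\otimes\A\to\A$, $a\otimes b\mapsto a^*b$, is a homomorphism from the left regular tensor module onto a trivial module. In type $A$ it is nonzero on a block of type $(1,1)$. Tensoring with a regular tensor module gives $I_{s+2}\subset I_s$ and $I_{k+1,l+1}\subset I_{k,l}$.

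Finally, suppose that $I_{k,l}\subset I_{k',l'}$, and put $s=k+l$. We already know that $k'+l'\le s$. Let
$$H(z)=k-l+\sum_{m\ne0}A_{0,m}z^{-m},\qquad\delta(z)=\sum_{m\in\Z}z^m.$$
The image of $H(z)$ modulo $I_{k,l}$ is $\sum_{i\le k}\delta(x_i/z)-\sum_{i>k}\delta(x_i/z)$. So $H(z_0)\cdots H(z_s)$ is torsion modulo $I_{k,l}$, and hence modulo $I_{k',l'}$. In the latter quotient, specialize all $x_i$ to $1$. Then $H(z)$ becomes $(k'-l')\delta(z)+c$, where $c=k-l-k'+l'$. The product becomes $c^{s+1}$ modulo torsion, so $c=0$.
\end{proof}

Recall that a module is \emph{restricted} if each vector is annihilated by $\wh{t^ma}$ for all sufficiently large $m$, for every fixed $a\in\A$. By \cite[Section 4]{GLTW}, restricted modules of level $\ell$ correspond to equivariant quasi modules for affine vertex algebras.

\begin{prop}\label{restricted}
A nonzero restricted module of level $\ell$ is faithful over $U_\ell$, unless $\ell=0$ and a power of the augmentation ideal annihilates it. In particular, every irreducible restricted module of dimension greater than one is faithful over $U_\ell$, and the zero ideal of $U_0$ is primitive.
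\end{prop}

\begin{proof}
Let $M$ be a nonzero restricted module that is not faithful. By Theorem \ref{identity}, $\ell=0$ and $\Ann M$ has property $({\rm T}_n)$ for some $n$. Let $m\in M$ and $a_i\in\A_{\alpha_i}$ with $\alpha_i\neq0$. The torsion series $a_1(z_1)\cdots a_n(z_n)m$ lies in $M((z_1))\cdots((z_n))$. This is a vector space over the field $\C((z_1))\cdots((z_n))$, so the series is zero. By Lemma \ref{gen}, the $n$-th power of the augmentation ideal annihilates $M$. If $M$ is irreducible, then $\fs M=0$ and $\dim M=1$.

Now grade $\fs$ by the eigenvalues of $\partial$. The degree zero part is abelian and nonzero. Take the irreducible highest weight module attached to a nonzero linear function on it. This module is restricted, and $\fs$ does not act nilpotently on it. So it is faithful over $U_0$.
\end{proof}

\subsection{The classification}

We can now state and prove the main result of the paper.

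\begin{thm}\label{main}
Assume that $(S,\chi)$ satisfies (\ref{hyp}), and let $X$ be $A$, $B$, $C$ or $D$.
\begin{itemize}
\item[(1)] For $\ell\ne0$, the algebra $U_\ell$ is simple.
\item[(2)] For every nonzero proper ideal $I$ of $U_0$, there are standard ideals $P_1,\dots,P_m$ with $P_1\cdots P_m\subset I\subset P_1\cap\cdots\cap P_m$. Only finitely many prime ideals contain $I$.
\item[(3)] The prime ideals of $U_0$ are the zero ideal together with the ideals $I_{k,l}$ $(k,l\ge0)$ in type $A$, or the ideals $I_s$ $(s\ge0)$ in types $B,C,D$. They are pairwise distinct, and all of them are primitive.
\item[(4)] An irreducible $U_0$-module is either faithful or a submodule of a tensor module, and it cannot be both.
\end{itemize}
\end{thm}

\begin{proof}
Part (1) is contained in Theorem \ref{identity}.

Let $I$ be a nonzero proper ideal of $U_0$. By Theorem \ref{embed}, the left module $U_0/I$ has a finite filtration whose factors embed in tensor modules. By Proposition \ref{sub} and Lemma \ref{formal}, its annihilator $I$ is almost standard. If $I$ is prime, it contains one of the $P_i$, and so it is equal to that $P_i$. Together with Propositions \ref{standard} and \ref{restricted}, this proves (3).

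In general, $I$ has property $({\rm T}_n)$ for some $n$. Every prime ideal containing $I$ is standard and has property $({\rm T}_n)$, so its degree is less than $n$. This completes the proof of (2).

Part (4) follows from Theorem \ref{embed} and Lemma \ref{nonzero}.
\end{proof}

If $S$ is countable, central elements act by scalars on irreducible modules, by Dixmier's form of Schur's lemma. So we obtain the whole primitive spectrum.

\begin{coro}
Assume in addition that $S$ is countable. In types $B,C,D$, the primitive ideals of $U(\wh X_S)$ are the ideals $({\bf c}-\ell)$ with $\ell\in\C$ and the preimages of the $I_s$. In type $A$, they are the ideals $({\bf c}-\ell,A_{0,0}-\lambda)$ with $\ell,\lambda\in\C$ and the ideals generated by ${\bf c}$, $A_{0,0}-\lambda$ and the preimage of $I_{k,l}$ in $U(\fs\oplus\C{\bf c})$.
\end{coro}

\begin{rem}
Theorem \ref{main} does not classify the faithful irreducible modules up to isomorphism, nor the ideals that are not semiprime. We have also not treated characters for which $\chi^2$ has a kernel. Some such hypothesis is necessary. If $S$ is cyclic of odd order $N>1$ and $\chi$ is injective, then $\wh A_S\simeq\wh{\mathfrak{gl}}_N$ by \cite[Section 5]{GLTW}, and evaluation modules give uncountably many primitive ideals of $U_0$.
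\end{rem}

\end{document}
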